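\documentclass{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,lmodern,enumitem,hyperref}
\setlist[enumerate]{label=\upshape(\arabic*)}

\newtheorem{thm}[subsection]{Theorem}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{cor}[subsection]{Corollary}
\numberwithin{equation}{subsection}

\def\C{\mathbb C}
\def\Q{\mathbb Q}
\def\Z{\mathbb Z}
\def\O{\mathcal O}
\def\K{\mathcal K}
\def\Ac{\mathcal A}
\def\Ga{\Gamma}
\def\e{\epsilon}
\def\s{\sigma}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title[Root numbers and real multiplication: a short proof]
{A short proof of the root number formulas for abelian varieties with real multiplication}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
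We give a short proof of Melninkas's formulas for the local root number of an abelian variety with real multiplication. For potentially good reduction with abelian inertia, the argument consists of a faithfulness property of the eigenspaces of the real multiplication and one finite character sum. We also reprove his formulas for potentially toric reduction, and his theorem that the root number is $1$ in even dimension.
\end{abstract}

\maketitle

\section*{Introduction}

The global root number of an abelian variety over a number field is the sign expected in the functional equation of its $L$-function. According to the Parity Conjecture, it decides whether the Mordell--Weil rank is even or odd. It is defined as a product of local root numbers \cite{De73}, so computing it is a local problem.

For elliptic curves this problem was treated by Rohrlich \cite{Ro93,Ro96} in residue characteristic at least $5$, by Kobayashi \cite{Ko} in residue characteristic $3$, and by T.~and V.~Dokchitser \cite{DD} in residue characteristic $2$. In higher dimension, Sabitova \cite{Sa} described the relevant Weil--Deligne representations and Bisatt \cite{Bi} found formulas in the tame case. Melninkas \cite{Me} obtained formulas that allow wild ramification when the variety has real multiplication. The theorems below are his. The purpose of this note is to simplify their proofs.

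\subsection{The setup and results}
Let $K$ be a finite extension of $\Q_p$ whose residue field has $q$ elements, and let $A/K$ be an abelian variety of dimension $g$. By \emph{real multiplication} (RM) we mean a unital embedding of a number field $F$ of degree $g$ into $\End_K(A)\otimes\Q$, whose image is fixed pointwise by the Rosati involution of a polarization defined over $K$. Such a field is totally real \cite[\S21]{Mu}.

Fix a prime $\ell\neq p$. The absolute Galois group $\Ga_K$, with inertia subgroup $I_K$, acts on $H^1_{\text{\'et}}(A_{\overline K},\Q_\ell)$. We call this representation $\rho_\ell$, and write $a(A/K)$ and $w(A/K)$ for its Artin conductor and its root number. The main theorem is the following.

\begin{thm}\label{thm:good}
Assume that $p\neq2$ and that $A/K$ has RM and potentially good reduction. Write $|\rho_\ell(I_K)|=ep^r$ with $p\nmid e$.
\begin{enumerate}
\item If $\rho_\ell(\Ga_K)$ is abelian, then $e\mid q-1$ and
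\[w(A/K)=(-1)^{g(q-1)/e}.\]
\item If $\rho_\ell(I_K)$ is abelian but $\rho_\ell(\Ga_K)$ is not, then $2g\mid a(A/K)$, $e\mid q+1$, and
\[w(A/K)=(-1)^{a(A/K)/2+g(q+1)/e}.\]
\end{enumerate}
\end{thm}

It has two companions. We call the reduction of $A/K$ \emph{split multiplicative}, \emph{non-split multiplicative} or \emph{additive} when the identity component of the special fiber of the N\'eron model is a split torus, a non-split torus or a unipotent group.

\begin{thm}\label{thm:toric}
Assume that $p\neq2$, that $A/K$ has RM, and that its reduction is not potentially good. Then the reduction becomes totally toric over a finite extension. Over $K$ it is split multiplicative, non-split multiplicative or additive, and $w(A/K)$ equals $(-1)^g$, $1$ or $(-1)^{g(q-1)/2}$, respectively.
\end{thm}

\begin{thm}\label{thm:even}
For every $p$, if $A/K$ has RM and $g$ is even, then $w(A/K)=1$.
\end{thm}

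\begin{cor}
An even-dimensional abelian variety with RM over a number field has global root number $1$.
\end{cor}

\begin{proof}
Theorem~\ref{thm:even} covers the finite places, and each infinite place contributes $(-1)^g$ by \cite[Lemma~2.1]{Sa}.
\end{proof}

\subsection{Comparison with earlier proofs}
As in \cite{Me}, we cut the Tate module into $g$ planes. Each plane is then either reducible or induced from the unramified quadratic extension, as in the work of Rohrlich and Kobayashi (see also \cite[Prop.~4]{DD}). Both steps can be carried out with much less machinery than in \cite{Me}, which contains the only earlier proof of Theorem~\ref{thm:good} that we know.
\begin{enumerate}
\item To construct and compare the planes, \cite{Me} uses Ribet's freeness theorem, an $F\otimes\Q_\ell$-bilinear Weil pairing, the semisimplicity and the weights of Frobenius, the $F$-rationality of characteristic polynomials, and Rohrlich's theorem on Galois invariance of root numbers. For Theorem~\ref{thm:good} it is enough to know the dimension, determinant and kernel of each piece. Proposition~\ref{prop:planes} obtains all three from the ordinary Weil pairing and the injectivity of $\End(B)\otimes\Q_\ell\to\End(V_\ell B)$ for an abelian variety $B$.
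\item To treat one plane, \cite{Me} uses auxiliary fields of good reduction, Iwasawa's splitting of $\Ga_K$, the theorem that irreducible two-dimensional Weil representations are induced for odd $p$, the determinant formula for induced representations, and the Fr\"ohlich--Queyrut theorem. We replace these by the fact that an antidiagonal matrix in $\SL_2$ has square $-1$, and by a character sum evaluated from scratch in Lemma~\ref{lem:gauss}.
\end{enumerate}
Our proof of Theorem~\ref{thm:toric} needs neither rigid uniformization nor Albert's classification.

Several ideas are borrowed. That the pieces have dimension two is a case of \cite[Thm.~2.1.1]{Ri}. Lemma~\ref{lem:gauss} is the unramified case of \cite[Thm.~3]{FQ}. Its proof is a finite version of the Fourier argument in Deligne's proof of that theorem \cite[\S3]{De76}, and a related direct computation appears in \cite[\S3]{Pa}. The dimension count that opens Section~\ref{sec:toric} comes from \cite[Prop.~3.6.1]{Ri} and \cite{Me}. The conjugation argument of Section~\ref{sec:even} is the idea behind \cite[Thm.~1]{Ro11}.

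\subsection{The structure of the paper}
Section~\ref{sec:background} states the standard facts that we use; none of them involves real multiplication. Theorem~\ref{thm:good} is proved in Sections~\ref{sec:planes} and~\ref{sec:abelian}. Theorems~\ref{thm:toric} and~\ref{thm:even} are proved in Sections~\ref{sec:toric} and~\ref{sec:even}.

\subsection{Notation and conventions}
We write $\O_K$, $k$, $\varpi$ and $W_K$ for the ring of integers, the residue field, a uniformizer and the Weil group of $K$. The letter $L$ always denotes the unramified quadratic extension of $K$, and $\Tr=\Tr_{L/K}$. A \emph{Frobenius lift} is an element $\varphi\in W_K$ that lifts the geometric Frobenius. The cyclotomic character $\omega$ is unramified, with $\omega(\varphi)=q^{-1}$. A \emph{Weil representation} is a finite-dimensional complex representation of $W_K$ that is trivial on an open subgroup of $I_K$.

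We identify characters of $W_K$ and of $K^\times$ by local class field theory, so that uniformizers correspond to Frobenius lifts and $\O_K^\times$ corresponds to the image of $I_K$. We do the same over $L$. The inclusion $K^\times\subset L^\times$ then corresponds to the transfer, which sends an element $\s\in W_K\setminus W_L$ to $\s^2$.

\section{From Tate modules to root numbers}\label{sec:background}

\subsection{Epsilon factors}
Choose an additive character $\psi$ of $K$ that is trivial on $\O_K$ but not on $\varpi^{-1}\O_K$. Let $dx$ be the self-dual Haar measure, for which $\O_K$ has volume $1$. For a Weil representation $U$, put $\e(U)=\e(U,\psi,dx)$ and $w(U)=\e(U)/|\e(U)|$, and let $a(U)$ be the Artin conductor. We use the following rules \cite[\S\S3.2 and 3.4]{Ta}.
\begin{enumerate}[label=\upshape(E\arabic*)]
\item\label{E1} The function $\e$ is multiplicative in short exact sequences, and $\e(U\otimes\omega^s)=q^{-sa(U)}\e(U)$. In particular, $w(U\otimes\omega^s)=w(U)$ for real $s$.
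\item\label{E2} We have $\e(U)\,\e(U^*\otimes\omega)=(\det U)(-1)$.
\item\label{E3} If $U=\Ind_{W_L}^{W_K}\chi$ for a character $\chi$ of conductor $a\geq1$, then $a(U)=2a$ and
\[\e(U)=\chi(\varpi)^a\sum_{x\in(\O_L/\varpi^a)^\times}\chi^{-1}(x)\,\psi(\varpi^{-a}\Tr x).\]
\end{enumerate}
The right-hand side in \ref{E3} is the defining formula for $\e(\chi,\psi\circ\Tr)$, with $\O_L$ of volume $1$. It equals $\e(U)$ by inductivity in degree zero, because $\Ind_{W_L}^{W_K}1$ is a sum of two unramified characters, and unramified characters have $\e=1$ in this normalization.

\subsection{The Tate module}
Fix an embedding $\Q_\ell\hookrightarrow\C$ and put $V=V_\ell A\otimes_{\Q_\ell}\C$. A polarization over $K$ gives the Weil pairing on $V$. It is alternating and non-degenerate, $\Ga_K$ multiplies it by $\omega$, and the adjoint of an endomorphism is its image under the Rosati involution \cite[\S20]{Mu}. Hence $\rho_\ell\otimes\C\cong V^*\cong V\otimes\omega^{-1}$. So $V$ has the same kernel, conductor and root number as $\rho_\ell$, and we work with $V$ throughout.

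If the reduction is potentially good, then $V$ is a Weil representation and $w(A/K)=w(V)$. In general, an open subgroup of $I_K$ acts by $j\mapsto\exp(t(j)N)$, where $t\colon I_K\to\Z_\ell$ is the $\ell$-adic tame character and $N$ is nilpotent. Fix a Frobenius lift $\varphi$. Multiplying the action of $\varphi^nj$ on the right by $\exp(-t(j)N)$ gives a Weil representation $V'$ on the same space. By definition \cite[\S4]{Ta}, $w(A/K)=z/|z|$ with
\begin{equation}\label{eq:WD}
z=\e(V')\,\det\bigl(-\varphi\mid (V')^{I_K}/(\ker N)^{I_K}\bigr).
\end{equation}

\subsection{Reduction}\label{subs:reduction}
Let $M/K$ be a finite Galois extension. Let $B$ be the identity component of the special fiber of the N\'eron model of $A/M$, taken over $\overline k$. By the N\'eron mapping property, $\End_K(A)$ acts on $B$, and $\Ga_K$ acts on $B$ semilinearly. Reduction of torsion points gives an isomorphism
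\begin{equation}\label{eq:reduction}
(V_\ell A)^{I_M}\cong V_\ell B
\end{equation}
that respects both actions; see \cite[Lemma~2 and \S2]{ST} or \cite[\S3]{DDM}.

Suppose that $A/M$ has good reduction, so that $B$ is an abelian variety and $V_\ell A\cong V_\ell B$. Put $\End^0(B)=\End_{\overline k}(B)\otimes\Q$. We need two classical facts.
\begin{enumerate}[label=\upshape(R\arabic*)]
\item\label{R1} The map $\End^0(B)\otimes_\Q\C\to\End(V)$ is injective \cite[\S19, Thm.~3]{Mu}.
\item\label{R2} Every $\s\in W_K$ acts on $V$ through an element of $\End^0(B)$ \cite[\S2]{ST}.
\end{enumerate}
To see \ref{R2}, suppose first that $\s$ induces $x\mapsto x^{q^n}$ on $\overline k$ with $n\geq0$. Then $\s$ acts on $B(\overline k)$ by its semilinear automorphism composed with the absolute $q^n$-power Frobenius. This composite is a $\overline k$-isogeny. Taking inverses covers the remaining $\s$.

\section{The eigenspaces of real multiplication}\label{sec:planes}

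\subsection{The setup}\label{subs:setup}
Let $p$ be any prime, and let $A/K$ have RM by $F$ and potentially good reduction. Take $B$ as in \ref{subs:reduction} for a field $M$ of good reduction, and let $D$ be the centralizer of $F$ in $\End^0(B)$. Thus $D$ is an $F$-algebra. Since $W_K$ commutes with $F$, it acts on $V$ through $D$, by \ref{R1} and \ref{R2}.

We have $F\otimes_\Q\C=\prod_\iota\C$, where $\iota$ runs over the $g$ embeddings $F\hookrightarrow\C$. Accordingly $V=\bigoplus_\iota V_\iota$, where $V_\iota$ is the $D$-stable subspace on which $F$ acts by $\iota$.

\begin{prop}\label{prop:planes}
For every $\iota$, the following statements hold.
\begin{enumerate}
\item The map $D\otimes_{F,\iota}\C\to\End(V_\iota)$ is injective. In particular, $W_K$ has the same kernel on $V_\iota$ as on $V$.
\item We have $\dim V_\iota=2$ and $\det V_\iota=\omega$.
\item We have $a(V_\iota)=a(A/K)/g$.
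\end{enumerate}
\end{prop}

\begin{proof}
(1) By \ref{R1}, the algebra $D\otimes_\Q\C=\prod_\iota D\otimes_{F,\iota}\C$ acts faithfully on $V$. The factor indexed by $\iota$ kills all the other eigenspaces, so it acts faithfully on $V_\iota$. Because $F$ is a field, $D$ embeds in this factor.

(2) The elements of $F$ are self-adjoint for the Weil pairing, so distinct eigenspaces are orthogonal. Each $V_\iota$ is therefore symplectic, and it is non-zero by (1). These $g$ positive even dimensions add up to $2g$, so they all equal $2$. The pairing then identifies $\bigwedge^2V_\iota$ with $\omega$.

(3) A non-trivial element of finite order in $\SL_2(\C)$ fixes no non-zero vector. So for a subgroup $H\subseteq I_K$, parts (1) and (2) show that $\dim V_\iota^H$ is $2$ if $H$ acts trivially on $V$, and $0$ otherwise. These dimensions determine the Artin conductor. Hence the $g$ numbers $a(V_\iota)$ are equal, and their sum is $a(A/K)$.
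\end{proof}

\section{Root numbers for abelian inertia}\label{sec:abelian}

In this section $p\neq2$.

\begin{lem}\label{lem:sign}
Let $E$ be $K$ or $L$, and let $\zeta$ generate the group of roots of unity of order prime to $p$ in $E$. Let $\chi$ be a character of $E^\times$ with $|\chi(\O_E^\times)|=ep^r$ and $p\nmid e$. If $m$ is even and $\chi(\zeta^m)=1$, then $e\mid m$ and $\chi(\zeta^{m/2})=(-1)^{m/e}$.
\end{lem}

\begin{proof}
The group $\O_E^\times$ is the product of $\langle\zeta\rangle$ and a pro-$p$ group, so $\chi(\zeta)$ has order $e$. Thus $e\mid m$, and the sign $\chi(\zeta^{m/2})$ is $1$ exactly when $e\mid m/2$.
\end{proof}

\begin{lem}\label{lem:gauss}
Let $\chi$ be a character of $L^\times$ of conductor $a\geq1$ that is trivial on $\O_K^\times$, and let $\delta\in\O_L^\times$ have trace zero. Then the sum in \ref{E3} equals $q^a\chi^{-1}(\delta)$.
\end{lem}

\begin{proof}
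Put $R=\O_L/\varpi^a$ and $R_0=\O_K/\varpi^a$. Then $R=R_0\oplus R_0\delta$, and the units of trace zero in $R$ form the coset $R_0^\times\delta$. For $y\in R_0$ let
\[G(y)=\sum_{x\in R^\times}\chi^{-1}(x)\,\psi\bigl(\varpi^{-a}\Tr(xy)\bigr).\]
We must find $G(1)$. If $y$ is a unit, then $G(y)=\chi(y)G(1)=G(1)$. If it is not, choose $c\in R^\times$ with $c\equiv1\bmod\varpi^{a-1}$ and $\chi(c)\neq1$. Since $cy=y$, the substitution $x\mapsto cx$ gives $G(y)=\chi^{-1}(c)G(y)$, so $G(y)=0$.

Now sum over $y\in R_0$. By orthogonality of characters, only the terms with $\Tr x=0$ remain:
\[|R_0^\times|\,G(1)=\sum_{y\in R_0}G(y)=q^a\sum_{x\in R_0^\times\delta}\chi^{-1}(x)=q^a\,|R_0^\times|\,\chi^{-1}(\delta).\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:good}]
Fix $\iota$ and put $U=V_\iota\otimes\omega^{-1/2}$, so that $w(U)=w(V_\iota)$. By Proposition~\ref{prop:planes}, $U$ is a representation $W_K\to\SL_2(\C)$ of conductor $a(A/K)/g$, and the image of $I_K$ is abelian of order $ep^r$. So $I_K$ acts through two mutually inverse characters, each of order $ep^r$. Since $W_K$ is dense in $\Ga_K$, the same proposition shows that $U$ has abelian image if and only if $\rho_\ell$ does.

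(1) If the image is abelian, then $U$ has a stable line, with some character $\chi$, and the quotient is $\chi^{-1}$. By \ref{E1} and \ref{E2},
\[w(U)=w(\chi)\,w(\chi^{-1}\omega)=\chi(-1).\]
Apply Lemma~\ref{lem:sign} with $E=K$ and $m=q-1$, so that $\zeta^{m/2}=-1$. It gives $e\mid q-1$ and $w(U)=(-1)^{(q-1)/e}$.

(2) Suppose that the image is not abelian. The group $W_K$ is generated by $I_K$ and any one Frobenius lift $\varphi$. Hence $I_K$ does not act by scalars, and it has exactly two eigenlines. Every $\varphi$ permutes these lines, and it must exchange them, since otherwise the image would be diagonal. It follows that $U=\Ind_{W_L}^{W_K}\chi$, where $\chi$ is the ramified character of $W_L$ on one of the lines. If $a$ is the conductor of $\chi$, then $a(A/K)=2ga$.

Every $\varphi$ acts by an antidiagonal matrix of determinant $1$, so its transfer $\varphi^2$ acts as $-1$. This says that $\chi$ takes the value $-1$ on every uniformizer of $K$. Taking quotients of uniformizers, we see that $\chi$ is trivial on $\O_K^\times$.

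Let $\zeta\in L$ be a root of unity of order $q^2-1$, and put $\delta=\zeta^{(q+1)/2}$. The conjugate of $\delta$ over $K$ is $\delta^q=-\delta$, so $\Tr\delta=0$ and $\zeta^{q+1}=\delta^2\in\O_K^\times$. Lemma~\ref{lem:sign}, with $E=L$ and $m=q+1$, gives $e\mid q+1$ and $\chi(\delta)=(-1)^{(q+1)/e}$. By \ref{E3} and Lemma~\ref{lem:gauss},
\[w(U)=\chi(\varpi)^a\chi^{-1}(\delta)=(-1)^{a+(q+1)/e}.\]

In both cases the value found for $w(V_\iota)$ does not depend on $\iota$, and $w(A/K)$ is its $g$-th power.
\end{proof}

\section{Reduction that is not potentially good}\label{sec:toric}

Let $p$ be any prime, and let $A/K$ have RM by $F$ and reduction that is not potentially good. By the semistable reduction theorem \cite[Exp.~IX, Thm.~3.6]{SGA}, we can choose $M$ in \ref{subs:reduction} so that $B$ is an extension of an abelian variety by a torus $T$. Our assumption means that $T\neq0$. Put $S=V^{I_M}$.

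\begin{lem}\label{lem:eta}
We have $B=T$. There is a character $\eta\colon\Ga_K\to\{\pm1\}$ such that $\Ga_K$ acts by the scalar $\eta\omega$ on $S$ and by the scalar $\eta$ on $V/S$. Both spaces have dimension $g$.
\end{lem}

\begin{proof}
Let $Y$ be the cocharacter group of $T$ tensored with $\Q$. It is a non-zero $F$-vector space, and $\dim_\Q Y=\dim T\leq g=[F:\Q]$. Hence $B=T$ and $\dim_FY=1$. The group $\Ga_K$ acts on $Y$ through a finite quotient and commutes with $F$. So it acts by a character $\eta$ whose values are roots of unity in the totally real field $F$, that is, $\pm1$. By \eqref{eq:reduction}, $S\cong Y\otimes_\Q\omega$, which gives the assertions on $S$.

A Frobenius lift multiplies the Weil pairing on $S$ both by $q^{-1}$ and by $(\pm q^{-1})^2$. So $S$ is isotropic of dimension $g$, and $V/S\cong S^*\otimes\omega$.
\end{proof}

\begin{prop}\label{prop:toric}
The reduction of $A/K$ is split multiplicative if $\eta$ is trivial, non-split multiplicative if $\eta$ is unramified and non-trivial, and additive if $\eta$ is ramified. In these cases $w(A/K)$ equals $(-1)^g$, $1$ and $\eta(-1)^g$, respectively.
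\end{prop}

\begin{proof}
Let $\Ac_k^0$ be the identity component of the special fiber of the N\'eron model of $A/K$. By Chevalley's theorem it is an extension of an abelian variety $B'$ by the product of a torus $T'$ and a unipotent group. By \eqref{eq:reduction} over $K$, the space $V^{I_K}=S^{I_K}$ is an extension of $V_\ell B'\otimes\C$ by $V_\ell T'\otimes\C$.

If $\eta$ is ramified, this space is zero, so $\Ac_k^0$ is unipotent. If $\eta$ is unramified, the space is $S$, and $\varphi^{-1}$ acts on it as $\eta(\varphi)q$. By Weil's theorem \cite[\S21]{Mu}, the eigenvalues of $\varphi^{-1}$ on $V_\ell B'$ have absolute value $q^{1/2}$. Therefore $B'=0$ and $\dim T'=g$, so $\Ac_k^0=T'$. Frobenius acts on the cocharacters of $T'$ as $\eta(\varphi)$, so $T'$ is split exactly when $\eta=1$.

The group $I_M$ acts trivially on $S$, so $\eta(I_M)=1$, and $I_M$ also acts trivially on $V/S$. A unipotent operator has the same fixed vectors as its positive powers. Hence every open subgroup of $I_M$ has fixed space $S$, and $\ker N=S\supseteq NV$. It follows that $V'$ is again an extension of $\eta^{\oplus g}$ by $S=(\eta\omega)^{\oplus g}$. By \ref{E1} and \ref{E2},
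\[\e(V')=\bigl(\e(\eta)\e(\eta\omega)\bigr)^g=\eta(-1)^g.\]
Taking $I_K$-invariants is exact on Weil representations, so the determinant in \eqref{eq:WD} is taken on $(\eta^{\oplus g})^{I_K}$. It is $1$ if $\eta$ is ramified. If $\eta$ is unramified, it is $(-\eta(\varphi))^g$, and $\eta(-1)=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:toric}]
Only the value $\eta(-1)$ for ramified $\eta$ is still needed. Since $p\neq2$, Lemma~\ref{lem:sign} applies with $E=K$, $e=2$ and $m=q-1$, and gives $\eta(-1)=(-1)^{(q-1)/2}$.
\end{proof}

\section{The case of even dimension}\label{sec:even}

Here $p$ is any prime. For $u\in\Aut(\C)$, we write $U^u$ for the Weil representation obtained by applying $u$ to the matrices of $U$.

\begin{lem}\label{lem:conj}
If $\det U$ is unramified, then $\e(U^u)=u(\e(U))$.
\end{lem}

\begin{proof}
Epsilon factors are determined by multiplicativity, inductivity in degree zero, and their values on characters \cite[Thm.~3.4.1]{Ta}. When the ring of integers has volume $1$, the value on a character is a finite sum, with rational coefficients, of products of values of the multiplicative and additive characters. Applying $u$ therefore gives
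\[u\bigl(\e(U,\psi,dx)\bigr)=\e(U^u,u\circ\psi,dx).\]
The values of $\psi$ are $p$-power roots of unity, so $u(\psi(x))=\psi(cx)$ for some $c\in\Z_p^\times$. This change of additive character multiplies $\e(U^u)$ by $(\det U^u)(c)=1$; see \cite[(3.4.4)]{Ta}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:even}]
We show that $w(A/K)$ is always the $g$-th power of a sign. By Proposition~\ref{prop:toric} we may assume that the reduction is potentially good, and we use the notation of \ref{subs:setup}.

We claim that for each $d\in D$ there is $b\in F$ such that $d$ has trace $\iota(b)$ on every $V_\iota$. If $d\in F$, take $b=2d$. Otherwise, Proposition~\ref{prop:planes}(1) shows that $d$ is not a scalar on any $V_\iota$. Together with the Cayley--Hamilton theorem, it also shows that $1,d,d^2$ are linearly dependent over $F$. So $d^2-bd+n=0$ with $b,n\in F$. Then $X^2-\iota(b)X+\iota(n)$ is the minimal polynomial of $d$ on the plane $V_\iota$, hence its characteristic polynomial. This proves the claim.

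Given embeddings $\iota$ and $\iota'$, choose $u\in\Aut(\C)$ with $\iota'=u\circ\iota$. By the claim, $V_{\iota'}$ and $V_\iota^u$ have the same traces, and hence the same composition factors. So $\e(V_{\iota'})=u(\e(V_\iota))$ by \ref{E1} and Lemma~\ref{lem:conj}. On the other hand, $V_\iota^*\otimes\omega\cong V_\iota$ by Proposition~\ref{prop:planes}(2), and \ref{E2} gives $\e(V_\iota)^2=\omega(-1)=1$. Thus all the $\e(V_\iota)$ are the same sign, and $w(A/K)$ is its $g$-th power.
\end{proof}

\end{document}
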